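# The spectrum of the octonionic modular group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the whole discrete spectrum of the octonionic modular group $\mathrm{PSL}(2,\mathsf O)\cong W^+(\mathrm E_{10})$ in terms of self-dual cusp forms on general linear groups. The odd Hecke–Maass forms correspond bijectively to a class of cusp forms on $\mathrm{GL}(10)$. The even ones correspond to the same class, together with four classes on $\mathrm{GL}(3)$, $\mathrm{GL}(5)$, $\mathrm{GL}(7)$ and $\mathrm{GL}(9)$. It follows that every Dirichlet eigenvalue of the $\mathrm E_{10}$ Weyl chamber is also a Neumann eigenvalue, and that there are no exceptional eigenvalues. For all odd forms outside a set of density zero, the even partner is produced by an explicit operator which compares left and right multiplication by octavians of norm two.

## 1 Introduction

Feingold and Frenkel [1] identified the even Weyl group of the hyperbolic Kac–Moody algebra $\mathrm A_1^{++}$ with $\mathrm{PSL}(2,\mathbb Z)$. Similar descriptions over the other normed division algebras were found in [2]. The largest case is
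$$\Gamma=W^+(\mathrm E_{10})\cong \mathrm{PSL}(2,\mathsf O),$$
where $\mathsf O$ is the ring of octavians. Kleinschmidt, Nicolai and Palmkvist [3] studied the action of $\Gamma$ on the nine-dimensional upper half plane $\mathcal H$ and constructed its Eisenstein series. They divided its Maass wave forms into even and odd ones, which solve the Neumann and the Dirichlet problem on the Weyl chamber $\mathcal F_0$. They named the spectral decomposition as a central aim, and left open both the Hecke theory and the nature of the discrete spectrum.

The question comes from quantum gravity, where these forms are the modes of the Wheeler–DeWitt equation of eleven-dimensional supergravity in the billiard limit [4]. De Clerck, Hartnoll and Yang [5] recently described the corresponding modes of five-dimensional gravity by $L$-functions, and proposed the octonionic case as the goal of their programme.

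To state our answer, call a cuspidal automorphic representation $\tau$ of $\mathrm{GL}(n)$ over $\mathbb Q$ *of level one* if it is unramified at every prime. Its *weights* are the $n$ entries of its infinitesimal character. For example, a holomorphic modular form of weight $k$ has weights $\pm\frac{k-1}2$. For $t>0$, let $\Pi_n(t)$ be the set of self-dual cuspidal representations of $\mathrm{GL}(n)$ of level one with the following weights.

| $n$ | weights |
|---|---|
| $3$ | $\pm it,\ 0$ |
| $5$ | $\pm it,\ \pm3,\ 0$ |
| $7$ | $\pm it,\ \pm3,\ \pm2,\ 0$ |
| $9$ | $\pm it,\ \pm3,\ \pm2,\ \pm1,\ 0$ |
| $10$ | $\pm it,\ \pm3,\ \pm2,\ \pm1,\ 0,\ 0$ |

By an *eigenform* we mean a non-zero even or odd cusp form for $\Gamma$ which is an eigenfunction of the Laplacian $\Delta$ and of the Hecke operators of section 2.2. It has an Euler product $L(s,f)$ of degree ten.

**Theorem 1.1.** *The discrete part of $L^2(\Gamma\backslash\mathcal H)$ is spanned by the constants and the eigenforms.*

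1. *On every eigenform, $-\Delta$ has eigenvalue $16+t^2$ with $t>0$.*
2. *Up to scalars, the odd eigenforms with this eigenvalue correspond bijectively to $\Pi_{10}(t)$.*
3. *Up to scalars, the even eigenforms with this eigenvalue correspond bijectively to $\Pi_{10}(t)\sqcup\Pi_9(t)\sqcup\Pi_7(t)\sqcup\Pi_5(t)\sqcup\Pi_3(t)$.*

*If $f$ corresponds to $\tau\in\Pi_{10}(t)$, then $L(s,f)=L(s,\tau)$. If it corresponds to $\tau\in\Pi_{2g+1}(t)$, then*
$$L(s,f)=L(s,\tau)\prod_{|j|\le 4-g}\zeta(s+j).\tag{1.1}$$

Since $L(s,\tau)$ is entire, while (1.1) has a pole at $s=5-g$, we obtain the following relation between the two boundary value problems.

**Corollary 1.2.** *Every odd eigenform has an even partner, unique up to a scalar, with the same Laplace and Hecke eigenvalues. In particular, every Dirichlet eigenvalue of $\mathcal F_0$ is a Neumann eigenvalue of at least the same multiplicity. An even eigenform has an odd partner if and only if its $L$-function is entire.*

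Thus the $L$-function of every Dirichlet mode of the billiard belongs to a cusp form on $\mathrm{GL}(10)$. In section 6 we write down an operator $Q$, built from octavian multiplication, which produces the even partner for a set of odd eigenforms of density one. This density statement extends to congruence reflection groups of Lorentzian lattices in every odd dimension, including the quaternionic Weyl group of [3].

The closest earlier results are the following. In dimension three, coincidences between the symmetry classes of the Picard group are known from the work of Steil [6] and are visible in the tables of Then [7]. In dimension nine, Li, Narita and Pitale [8] lifted Maass forms for $\mathrm{SL}(2,\mathbb Z)$ to cusp forms for $\Gamma$. Their lifts belong to our family $\Pi_3$. Our general strategy is the one Chenevier and Lannes [9] used for positive definite even unimodular lattices: combine Arthur's classification [10] with the absence of cusp forms of small weight. For $\mathrm O(9,1)$ the classification is due to Chen and Zou [11].

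That classification explains why some forms come in pairs, but in general it allows unpaired forms of either parity. The point here is that for $\mathrm E_{10}$ all unpaired forms are even, and that they can be listed. We read off the parity of a form from the sign of a residue of an Eisenstein series on $\mathrm O(10,2)$. Positivity of such residues was used by Lapid and Rallis [12] to study central values. The passage from Arthur parameters to poles and theta lifts follows Bergeron, Millson and Mœglin [13].

Theorem 1.1 has the same logical status as Arthur's classification. The inputs that remained open in [10] are supplied by [14] and by the recent preprint [15]. Sections 3 and 6 do not use the classification. We do not compute individual eigenvalues, and we do not prove that $Q$ is injective on odd forms.

Section 2 sets up the Hecke theory, and section 3 relates parity to poles. Section 4 determines the possible Arthur parameters, and section 5 computes their multiplicities, which completes the proof of Theorem 1.1. Section 6 treats the operator $Q$. Two computations are deferred to the appendices.

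## 2 Maass wave forms and automorphic representations

### 2.1 The root lattice and the upper half plane

We write the root lattice $L$ of $\mathrm E_{10}$ as the set of triples $(x^+,x,x^-)\in\mathbb Z\oplus\mathsf O\oplus\mathbb Z$, with quadratic form $q=|x|^2-x^+x^-$. It is the even unimodular lattice of signature $(9,1)$. Put $V=L\otimes\mathbb Q$ and $G=\mathrm O(V)$. For $W=W(\mathrm E_{10})$ one has $\mathrm O(L)=W\times\{\pm1\}$ [16, §5.10].

The upper half plane consists of the pairs $z=(u,v)$ with $u\in\mathbb O$ and $v>0$. We identify $z$ with the negative line through $(|u|^2+v^2,u,1)$. Then $\mathcal H=G(\mathbb R)/K_\infty$, where $K_\infty=\mathrm O(9)\times\mathrm O(1)$ fixes a base point $z_0$. A function has *parity* $\epsilon\in\{0,1\}$ if
$$f(wz)=\det(w)^\epsilon f(z)\qquad (w\in \mathrm O(L)).$$
Even functions have $\epsilon=0$ and odd functions have $\epsilon=1$.

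The group $\Gamma$ has one cusp. By the Gindikin–Karpelevich formula [17], its Eisenstein series has constant term
$$v^s+(2\pi)^4\,\frac{\Gamma(s-4)}{\Gamma(s)}\,\frac{\zeta(s-4)\,\zeta(s-7)}{\zeta(s)\,\zeta(s-3)}\;v^{8-s}.$$
Because $\zeta(-2)=0$, the only pole with $\mathrm{Re}\,s>4$ is at $s=8$. Hence the discrete spectrum consists of the constants and the cusp forms.

### 2.2 Hecke operators

Let $\mathbb A$ be the ring of adeles of $\mathbb Q$, let $K_p=\mathrm O(L\otimes\mathbb Z_p)$, and put $K_{\rm f}=\prod_pK_p$. The lattice $L$ is alone in its genus, so $G(\mathbb A)=G(\mathbb Q)G(\mathbb R)K_{\rm f}$. To a function $f$ of parity $\epsilon$ we attach
$$\phi(\gamma hk)=\det(h)^\epsilon f(hz_0),\qquad \gamma\in G(\mathbb Q),\ h\in G(\mathbb R),\ k\in K_{\rm f}.\tag{2.1}$$
This identifies the functions of parity $\epsilon$ with the functions on $G(\mathbb Q)\backslash G(\mathbb A)/K_{\rm f}$ that transform by $\det^\epsilon$ under $K_\infty$.

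The *Hecke operators* are the elements of the commutative algebras of compactly supported $K_p$-biinvariant functions on $G(\mathbb Q_p)$. They commute with $\Delta$ and are closed under taking adjoints, so the eigenforms span the cusp forms. By the Satake isomorphism (see [9, ch. 6]), the eigenvalues of an eigenform at $p$ amount to a semisimple element $c_p(f)\in\mathrm{SO}(10,\mathbb C)$, defined up to conjugation by $\mathrm O(10,\mathbb C)$. We set
$$L(s,f)=\prod_p\det\big(1-p^{-s}c_p(f)\big)^{-1}.$$

Write the eigenvalue of $-\Delta$ as $16-\nu^2$, where either $\nu=it$ with $t>0$, or $0\le\nu<4$. Let $\pi_\nu$ be the spherical constituent of the representation of $G(\mathbb R)$ obtained by normalised induction from the character $|\cdot|^\nu\otimes1$ of $\mathrm{GL}(1)\times\mathrm O(8)$. Its infinitesimal character is given by the ten numbers
$$\pm\nu,\ \pm3,\ \pm2,\ \pm1,\ 0,\ 0.\tag{2.2}$$
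For a family $c=(c_p)$, let $\pi_p$ be the irreducible representation of $G(\mathbb Q_p)$ with a $K_p$-fixed vector and parameter $c_p$. Put
$$\pi^\epsilon(\nu,c)=(\pi_\nu\otimes{\det}^\epsilon)\otimes\bigotimes_p\pi_p .\tag{2.3}$$
By (2.1), the dimension of the space of cusp forms with data $(\epsilon,\nu,c)$ equals the multiplicity of (2.3) in the discrete spectrum of $G$.

## 3 Parity and the poles of $L$-functions

The Satake parameters of a form make no reference to its parity. Nevertheless a pole of the $L$-function determines it.

**Lemma 3.1.** *Let $f$ be an eigenform of parity $\epsilon$. Every real pole $s_0>\mathrm{Re}\,\nu$ of*
$$r(s)=\frac{L(s,f)}{L(s+1,f)}$$
*is simple, and its residue has sign $(-1)^\epsilon$.*

**Proof.** Enlarge $L$ by a hyperbolic plane with isotropic basis $e,e'$, and let $\tilde G$ be the orthogonal group of the resulting space of signature $(10,2)$. Let $\tilde K\subset\tilde G(\mathbb A)$ be the product of the stabilisers of the enlarged lattice and the standard maximal compact subgroup of $\tilde G(\mathbb R)$ containing $K_\infty$. The stabiliser $P$ of the line $\mathbb Qe$ has Levi factor $\mathrm{GL}(1)\times G$. Its unipotent radical $N$ has dimension ten. With $\phi$ as in (2.1), define
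$$\Phi_s\big(n\cdot(a,h)\cdot k\big)=|a|^{s+5}\,\phi(h)\,\det(k_\infty)^\epsilon,\qquad n\in N(\mathbb A),\ k\in\tilde K.$$
The sum of the translates of $\Phi_s$ over $P(\mathbb Q)\backslash\tilde G(\mathbb Q)$ restricts to a cuspidal Eisenstein series on the identity component of $\tilde G$. Its constant term along $P$ is $\Phi_s+M(s)\Phi_s$, where
$$M(s)\Phi_s(\tilde h)=\int_{N(\mathbb A)}\Phi_s(wn\tilde h)\,dn .$$
The Weyl element $w$ may be multiplied on the left by any element of $G(\mathbb Q)$, since $\Phi_s$ is left invariant under that group. We may therefore take for $w$ the reflection that exchanges $e$ and $e'$ and fixes $V$. It lies in $\tilde K$, commutes with $G$, and has determinant $-1$.

The vector $\phi$ spans the space of vectors of its type in (2.3). Hence $M(s)\Phi_s=m(s)\Phi_{-s}$ for a scalar $m(s)$, which for large $\mathrm{Re}\,s$ is a product of local factors. By the Gindikin–Karpelevich formula, the product over the finite primes is $r(s)$.

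At the real place, the section is $\det^\epsilon$ times the spherical section attached to $\pi_\nu$. Since $\det(wn)=-1$, the real factor is $(-1)^\epsilon$ times the spherical one. The restricted roots in $N$ are two long roots of multiplicity one and one short root of multiplicity eight. Thus, with a constant $C>0$,
$$m(s)=(-1)^\epsilon\,C\;\frac{\Gamma\big(\frac{s+\nu}2\big)\Gamma\big(\frac{s-\nu}2\big)}{\Gamma\big(\frac{s+\nu+1}2\big)\Gamma\big(\frac{s-\nu+1}2\big)}\;\frac{\Gamma(s)}{\Gamma(s+4)}\;r(s).$$
The product of gamma factors is finite and positive for real $s>\mathrm{Re}\,\nu$.

By the Maass–Selberg relation [18, IV.3], a pole of $m$ at $s_0>0$ is simple. Its residue is a positive multiple of the squared $L^2$-norm of the residue of the Eisenstein series. It is therefore positive, and the lemma follows. $\square$

## 4 Arthur parameters

### 4.1 The endoscopic classification

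We first recall some facts about a self-dual cuspidal representation $\tau$ of level one. Its central character is quadratic and unramified, hence trivial. It is either orthogonal or symplectic, and its local Langlands parameters have the same type. In the orthogonal case its root number is $1$ [10, Theorems 1.4.1, 1.4.2, 1.5.3].

If $\tau$ is non-trivial, then $L(s,\tau)$ is entire, real on the real axis, and non-zero for $\mathrm{Re}\,s\ge1$ [19]. Hence
$$L(s,\tau)>0\qquad(s\ge1).\tag{4.1}$$
The eigenvalues of the Satake parameter $c_p(\tau)$ have absolute value less than $p^{1/2}$ [19].

The Langlands parameter $\tau_\infty$ is a sum of characters $\mathrm{sgn}^e|\cdot|^x$, of weight $x$, and of two-dimensional representations $I_\ell|\cdot|^x$, of weights $x\pm\ell$. Here $2\ell$ is a positive integer, and $|\mathrm{Re}\,x|<\frac12$ because $\tau_\infty$ is unitary and generic. The representation $I_\ell$ has determinant $\mathrm{sgn}^{2\ell+1}$ and root number $i^{2\ell+1}$. It is orthogonal exactly when $\ell$ is an integer. The root number of $\mathrm{sgn}^e|\cdot|^x$ is $i^e$.

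A *parameter* is a formal sum
$$\psi=\tau_1[d_1]\boxplus\dots\boxplus\tau_m[d_m]$$
of distinct terms, where $\tau_i$ is self-dual cuspidal of level one on $\mathrm{GL}(n_i)$ and $\sum n_id_i=10$. We require $\tau_i$ to be orthogonal if $d_i$ is odd and symplectic if $d_i$ is even. We abbreviate $\tau[1]$ to $\tau$ and $1[d]$ to $[d]$.

Let $j$ run through $\frac{d_i-1}2,\frac{d_i-3}2,\dots,\frac{1-d_i}2$. The weights of $\psi$ are the numbers $x+j$, with $x$ a weight of $\tau_i$. Likewise $c_p(\psi)$ has the eigenvalues $p^j\alpha$, with $\alpha$ an eigenvalue of $c_p(\tau_i)$.

**Theorem 4.1** (Arthur [10], Chen–Zou [11]).

(a) *For every eigenform $f$ there is a unique parameter $\psi$ with $c_p(\psi)=c_p(f)$ for all $p$. Its weights are* (2.2).

(b) *Let $\psi$ be a parameter with all $d_i=1$. Let $\pi$ be an irreducible representation of $G(\mathbb A)$ whose local components lie in the $L$-packets of $\psi$. Then $\pi$ determines signs $\eta_1,\dots,\eta_m$ with product $1$. Its multiplicity in the discrete spectrum is one if all $\eta_i=1$, and zero otherwise. Twisting $\pi_\infty$ by $\det$ preserves its packet and multiplies $\eta_i$ by $(-1)^{n_i}$.*

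(c) *Let $\tau$ be self-dual cuspidal of level one on $\mathrm{GL}(2g+1)$. Every irreducible representation of $\mathrm{Sp}(2g,\mathbb A)$ whose local components lie in the $L$-packets of $\tau$ occurs exactly once in the discrete spectrum.*

Part (c) is a case of [10, Theorem 1.5.2]. Part (b) is in [11, §2], where $\prod\eta_i=1$ expresses the product formula for the Hasse invariants of $V$.

Part (a) is stated in [11, §2] for almost all primes. Since $V$ has Witt index one, [11, §7] shows further that, for large $r$, the theta lift of (2.3) to $\mathrm{Sp}(2r)$ lies in Arthur's global packet for $\psi\boxplus[2r-9]$. This lift is unramified at every prime. Its Satake parameters and infinitesimal character arise from those of (2.3) by adjoining those of $[2r-9]$ [20, 21]. The assertions at the remaining places thus reduce to the level one case of a split group, for which see [9, ch. 8] and [22, §4.1].

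### 4.2 The parameters of eigenforms

The following lemma is proved in appendix A.

**Lemma 4.2.** *A self-dual cuspidal representation of level one whose weights are all real and of absolute value less than $4$ is the trivial representation of $\mathrm{GL}(1)$.*

Together with Lemma 3.1, it leaves only five shapes of parameter.

**Proposition 4.3.** *Let $f$ be an eigenform with parameter $\psi$. Then $\nu=it$ with $t>0$, and one of the following holds:*

- *$\psi=\tau$ with $\tau\in\Pi_{10}(t)$;*
- *$\psi=\tau\boxplus[9-2g]$ with $1\le g\le4$ and $\tau\in\Pi_{2g+1}(t)$, and $f$ is even.*

**Proof.** A term $[d]$ must have odd $d=2k+1$. It contributes the factor $\zeta(s-k)/\zeta(s+k+1)$ to $r(s)$.

Suppose first that $0\le\nu<4$. By Lemma 4.2 all $\tau_i$ are trivial, so $\psi$ is $[9]\boxplus[1]$ or $[7]\boxplus[3]$. The first would give $\nu=4$. The second gives $\nu=1$ and
$$r(s)=\frac{\zeta(s-3)\,\zeta(s-1)}{\zeta(s+4)\,\zeta(s+2)}.$$
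The residue at $s=4$ is positive. The residue at $s=2$ is negative, because $\zeta(-1)<0$. This contradicts Lemma 3.1. Hence $\nu=it$ with $t>0$.

Now $it$ is the only weight of $\psi$ with imaginary part $t$. It therefore belongs to a term $\tau[1]$, and by self-duality $-it$ belongs to the same term. All other $\tau_i$ are trivial by Lemma 4.2. Each term $[d]$ has a weight $0$, and it has a weight $1$ if $d>1$. Comparing with (2.2), we find that $\psi$ is one of
$$\tau,\qquad \tau\boxplus[2k+1]\quad(0\le k\le3),\qquad \tau\boxplus[2k+1]\boxplus[1]\quad(1\le k\le3).$$
In the last two cases, (4.1) shows that $r$ has a pole with positive residue at $s=k+1$. So $f$ is even by Lemma 3.1.

It remains to exclude the last case. For $k=3$, $\tau$ would be a representation of $\mathrm{GL}(2)$ with trivial central character, and hence symplectic rather than orthogonal. For $k=1,2$, the function $r$ has a further pole at $s=1$, with residue
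$$\frac{L(1,\tau)\,\zeta(1-k)}{L(2,\tau)\,\zeta(k+2)\,\zeta(2)}<0 .$$
This again contradicts Lemma 3.1. In the two surviving cases, the weights of $\tau$ are read off from (2.2). $\square$

### 4.3 The real place

The weights of a member of $\Pi_n(t)$ already determine its archimedean component.

**Lemma 4.4.** *Every $\tau\in\Pi_n(t)$ is orthogonal, and $\tau_\infty=|\cdot|^{it}\oplus|\cdot|^{-it}\oplus\rho_n$, where*
$$\rho_{2g+1}=\mathrm{sgn}^{g-1}\oplus\bigoplus_{5-g\le \ell\le3}I_\ell,\qquad \rho_{10}=1\oplus\rho_9 .$$

**Proof.** The two weights of $I_\ell|\cdot|^x$ differ by an integer. Hence $\pm it$ come from a dual pair of characters $\mathrm{sgn}^e|\cdot|^{\pm it}$. In every other summand $2x$ is an integer, so $x=0$. Thus the weights $\pm\ell$ come from $I_\ell$, and each weight $0$ comes from $1$ or $\mathrm{sgn}$. Triviality of the determinant now forces these summands to add up to $\rho_n$.

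The parameter is not symplectic, because either $n$ is odd or $I_3$ occurs exactly once. So $\tau$ is orthogonal and has root number $1$. The root numbers of $\rho_3,\rho_5,\rho_7,\rho_9,\rho_{10}$ are $1,i^8,i^{12},i^{16},i^{16}$, all equal to $1$. Since $\tau$ has level one, its root number is $(-1)^e$. Hence $e=0$. $\square$

## 5 Multiplicities

Fix $\tau\in\Pi_n(t)$, and let $\psi$ be the corresponding parameter in Proposition 4.3. Write $\pi^\epsilon=\pi^\epsilon(it,c(\psi))$. To prove Theorem 1.1, it remains to show that $\pi^0$ always has multiplicity one, and that $\pi^1$ has multiplicity one when $n=10$.

### 5.1 The cases $n=9$ and $n=10$

Here all $d_i=1$. The trivial representation of the compact group $\mathrm{SO}(8)$ has Langlands parameter $\rho_{10}$. So the restriction of $\pi_{it}$ to $\mathrm{SO}(9,1)$ has parameter $|\cdot|^{it}\oplus|\cdot|^{-it}\oplus\rho_{10}$. By Lemma 4.4 this is $\psi_\infty$. Theorem 4.1(b) therefore applies to both $\pi^0$ and $\pi^1$.

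If $n=10$, there is only one sign, and it equals $1$. Both representations occur exactly once.

If $n=9$, there are two equal signs, and twisting by $\det$ reverses both. So exactly one of $\pi^0$ and $\pi^1$ occurs, with multiplicity one. By Proposition 4.3 it is $\pi^0$.

### 5.2 Theta lifts for $n=3,5,7$

Let $n=2g+1$ with $g\le3$. Let $\delta$ be the holomorphic discrete series representation of $\mathrm{Sp}(2g-2,\mathbb R)$ of scalar weight $4$, taken to be trivial if $g=1$. Its Langlands parameter is $\rho_{2g+1}$.

Induce $|\cdot|^{it}\otimes\delta$ to $\mathrm{Sp}(2g,\mathbb R)$ from the parabolic subgroup with Levi factor $\mathrm{GL}(1)\times\mathrm{Sp}(2g-2)$. By Frobenius reciprocity, the result contains the character $\det^4$ of $\mathrm U(g)$ exactly once. Let $\sigma_\infty$ be the constituent containing it. It is tempered, and by Lemma 4.4 its Langlands parameter is $\tau_\infty$.

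Let $\sigma_p$ be unramified with Satake parameter $c_p(\tau)$. By Theorem 4.1(c), the representation $\sigma=\sigma_\infty\otimes\bigotimes_p\sigma_p$ occurs exactly once in the discrete spectrum. It is cuspidal because $\sigma_\infty$ is tempered [23]. It therefore contains a real analytic Siegel cusp form $F\ne0$ of degree $g$, weight $4$ and level one.

Write $Z=X+iY$ for a point of the Siegel half space $\mathbb H_g$, and $d\mu=\det(Y)^{-g-1}dX\,dY$. For $x\in L^g$, let $(x,x)$ be its Gram matrix for the even bilinear form of $L$, and let $(x,x)_z$ be its Gram matrix for the positive majorant at $z$. Siegel's theta series
$$\Theta_g(Z,z)=\det(Y)^{1/2}\sum_{x\in L^g}e^{\pi i\,\mathrm{tr}\,X(x,x)-\pi\,\mathrm{tr}\,Y(x,x)_z}$$
has weight $4$ in $Z$ and is even in $z$. We define the even function
$$f(z)=\int_{\mathrm{Sp}(2g,\mathbb Z)\backslash\mathbb H_g}\Theta_g(Z,z)\,\overline{F(Z)}\,\det(Y)^4\,d\mu(Z),$$
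and compute its norm by the method of Rallis.

We have $\Theta_g(Z',z)\overline{\Theta_g(Z,z)}=\Theta_{2g}(\mathrm{diag}(Z',-\bar Z),z)$. The integral of $\Theta_{2g}$ over $\mathcal F_0$ converges absolutely by Weil's criterion, since the dimension of $V$ minus its Witt index is $9>2g+1$. Consider the Siegel Eisenstein series of degree $2g$,
$$\mathcal E(\mathcal Z,a)=\sum_{(C,D)}\frac{\det(\mathrm{Im}\,\mathcal Z)^a}{\det(C\mathcal Z+D)^{4}\,|\det(C\mathcal Z+D)|^{2a}} .$$
By the Siegel–Weil formula [24], it is regular at $a=\frac12$, and its value there is a non-zero multiple of the theta integral.

Now integrate $\mathcal E(\mathrm{diag}(Z',-\bar Z),a)$ against $F(Z)\overline{F(Z')}$. By the doubling formula [25], the result is
$$\beta(a)\;\frac{L(2a+4-g,\tau)}{\zeta(2a+4)\prod_{j=1}^g\zeta(4a+8-2j)}\;\|F\|^2,\tag{5.1}$$
up to an entire factor without zeros. Here $\beta(a)$ is the archimedean integral. In appendix B we show that $\beta(\frac12)$ is finite and non-zero. At $a=\frac12$ the $L$-value in (5.1) is $L(5-g,\tau)>0$, and the zeta values are finite. Hence $0<\|f\|<\infty$.

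The correspondence of infinitesimal characters [21] gives $-\Delta f=(16+t^2)f$. So $f$ is a cusp form by section 2.1. The correspondence of Hecke algebras [20] gives $c_p(f)=c_p(\psi)$. Thus $\pi^0$ occurs.

### 5.3 Uniqueness for $n=3,5,7$

Put $\pi=\pi^0$. For an embedding $\iota$ of $\pi$ into the cusp forms, consider
$$J_\iota(\varphi,\phi,F')=\iint\theta_\varphi(h,h')\,\overline{\iota\phi(h)}\,\overline{F'(h')}\,dh\,dh' .$$
Here $\varphi$ runs through the Weil representation of $G\times\mathrm{Sp}(2g)$, while $\phi\in\pi$ and $F'\in\sigma$. By section 5.2 some $J_\iota$ is non-zero. So $\pi$ and $\sigma$ correspond under the theta correspondence at every place. By Howe duality [26], the space of invariant forms of this kind is one-dimensional. It therefore suffices to show that $J_\iota\ne0$ for every embedding $\iota$.

We use the theorem of Ginzburg, Jiang and Soudry [27, Theorem 1.1]. Suppose the partial standard $L$-function of a cuspidal representation of $\mathrm O(m)$, with $m$ even, has a pole at $s=\frac m2-g>0$. Then its twist by $\det$ at some finite set of places, of even cardinality, has a non-zero theta lift to $\mathrm{Sp}(2g)$.

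The function (1.1) has a pole at $5-g$, so this applies to $\iota(\pi)$. By the conservation relation [28], the ranks at which a local representation of $\mathrm O(10)$ and its twist by $\det$ first occur add up to $10$. Every component of $\pi$ occurs in rank $g\le3$, so none of their twists does. Hence $\iota(\pi)$ itself has a non-zero lift.

Its lifts to smaller symplectic groups vanish. Otherwise $c_p(\psi)$ would have the eigenvalue $p^{5-g}$, whereas its eigenvalues have absolute value at most $p^{4-g}$. By the tower property [20], the lift to $\mathrm{Sp}(2g)$ is cuspidal. By Howe duality its irreducible summands are isomorphic to $\sigma$. Since $\sigma$ occurs only once, the lift is the space of $\sigma$, and so $J_\iota\ne0$.

This completes the proof of Theorem 1.1. $\square$

## 6 From odd forms to even forms

### 6.1 Left and right multiplication

The split octonion algebra $\mathsf O/2\mathsf O$ has $135$ non-zero isotropic vectors. Let $\mathsf P$ be a set of representatives with $|a|^2=2$. For a $\Gamma$-invariant function $f$ put
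$$T^+f(u,v)=\sum_{a\in\mathsf P}\Big[f\big(au,\sqrt2\,v\big)+\sum_{b\in\mathsf O/\mathsf Oa}f\big((u+b)a^{-1},v/\sqrt2\big)\Big],$$
$$T^-f(u,v)=\sum_{a\in\mathsf P}\Big[f\big(ua,\sqrt2\,v\big)+\sum_{b\in\mathsf O/a\mathsf O}f\big(a^{-1}(u+b),v/\sqrt2\big)\Big],$$
and define
$$Q=\tfrac1{32}\,(T^+-T^-).$$

**Proposition 6.1.** *The operator $Q$ exchanges even and odd functions. It commutes with $\Delta$ and with the Hecke operators. For every eigenform $f$,*
$$\|Qf\|^2=\det\big(1-c_2(f)\big)\,\|f\|^2 .\tag{6.1}$$

**Proof.** The maximal isotropic subspaces of $\mathsf O/2\mathsf O$ form two families. One consists of the images of the lattices $a\mathsf O$ and the other of the images of the lattices $\mathsf Oa$, for $a\in\mathsf P$ [29]. The maximal isotropic subspaces of $L/2L$ also form two families, each with $3\cdot5\cdot9\cdot17=135\cdot17$ members.

Each term of $T^+f(z)$ is $f(h^{-1}z)$ for a proper similitude $h$ of $V$ with multiplier $2$. Writing $t_b\in\Gamma$ for translation by $b$, the corresponding lattices $hL$ are
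$$\mathbb Z\oplus\bar a\mathsf O\oplus2\mathbb Z\qquad\text{and}\qquad t_{-b}\,(2\mathbb Z\oplus\mathsf Oa\oplus\mathbb Z).$$
They give $135\cdot17$ distinct maximal isotropic subspaces of $L/2L$. These lie in a single family, because passing from the first type to the second changes the family both in $\mathsf O/2\mathsf O$ and in the hyperbolic plane. So they exhaust that family, and in the same way $T^-$ belongs to the other.

Thus $T^\pm$ are the Hecke operators of $\mathrm{PGSO}(V)$ at $2$ attached to the two half-spin coweights. For definite lattices, operators of this kind appear in [9]. They preserve $\Gamma$-invariance and commute with $\Delta$ and the Hecke operators. The reflection $(u,v)\mapsto(-\bar u,v)$ conjugates $T^+$ to $T^-$, so $Q$ reverses parity.

The two coweights are minuscule, so the Satake transforms of $T^\pm$ are $2^5$ times the two half-spin characters of $\mathrm{Spin}(10)$ [30]. These representations are dual to each other. Hence $(T^+)^*=T^-$ and $Q^*=-Q$. If $c_2(f)$ has eigenvalues $x_1^{\pm1},\dots,x_5^{\pm1}$, the difference of the two characters is $\pm\prod_j(x_j^{1/2}-x_j^{-1/2})$. So $Q^*Q=-Q^2$ acts on $f$ by $\prod_j(2-x_j-x_j^{-1})$, which is (6.1). $\square$

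### 6.2 The kernel of $Q$

We count odd eigenforms by means of an orthonormal basis, and write $\lambda_f$ for the eigenvalue of $-\Delta$.

**Theorem 6.2.** *The number of odd eigenforms with $\lambda_f\le R^2$ is asymptotic to a positive constant times $R^9$. All but $o(R^9)$ of them satisfy $Qf\ne0$.*

**Proof.** Let $k_y(z',z)$ be the Dirichlet heat kernel of $\mathcal F_0$ at time $y$, extended to an odd function of $z'$. On $\mathcal F_0\times\mathcal F_0$ it is dominated by the heat kernel of $\mathcal H$. Hence $(4\pi y)^{9/2}k_y(z',z)$ is uniformly bounded for $y\le1$. As $y\to0$, it tends to $1$ if $z'=z$ is an interior point, and to $0$ if $z'\notin Wz$.

For a polynomial $P$ there is a finite expansion
$$P(Q^*Q)f(z)=\alpha_0f(z)+\sum_j\alpha_jf(h_jz)$$
with isometries $h_j\notin W$. By Macdonald's Plancherel formula [31], $\alpha_0=\int P(\det(1-c))\,d\mu_2(c)$. Here $\mu_2$ is an absolutely continuous probability measure on a maximal compact torus of $\mathrm{SO}(10,\mathbb C)$.

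For almost every $z$ we have $h_jz\notin Wz$, and $\mathcal F_0$ has finite volume. We compute the trace of $P(Q^*Q)e^{y\Delta}$ on odd functions from its kernel. Dominated convergence gives
$$\lim_{y\to0}\,(4\pi y)^{9/2}\sum_{f\ \mathrm{odd}}e^{-y\lambda_f}P\big(\det(1-c_2(f))\big)=\alpha_0\,\mathrm{vol}(\mathcal F_0).\tag{6.2}$$
The choice $P=1$ and Karamata's Tauberian theorem give the first assertion.

The operator $Q$ is bounded, and the zero set of $\det(1-c)$ has $\mu_2$-measure zero. We can therefore choose $P$ non-negative on the spectrum of $Q^*Q$, with $P(0)\ge1$ and $\alpha_0$ as small as we like. Taking $y=R^{-2}$ in (6.2) gives the second assertion. $\square$

### 6.3 Other Weyl groups

The last argument needs only that the dimension is odd. We write $\mathrm O^+$ for the group of isometries preserving the forward light cone.

**Theorem 6.3.** *Let $L'$ be an integral lattice of signature $(d,1)$, where $d=2m-1\ge3$. Let $W'\subset\mathrm O^+(L')$ be a congruence subgroup generated by reflections. Then the Dirichlet eigenvalues of its chamber that are also Neumann eigenvalues have density one.*

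**Proof.** Let $N$ be the level of $W'$. Choose a prime $p\nmid2N\det L'$ at which $L'$ is split, and let $\mathcal X$ be the orbit of $L'\otimes\mathbb Z_p$ under the spin group over $\mathbb Q_p$. Let $\tilde W$ consist of those elements of $\mathrm O^+(L'[1/p])$ that preserve $\mathcal X$ and are congruent modulo $N$ to an element of $W'$.

By strong approximation, $\tilde W$ is transitive on $\mathcal X$, with stabiliser $W'$. So the functions of parity $\epsilon$ for $W'$ are the functions on the product of hyperbolic space and $\mathcal X$ that transform by $\det^\epsilon$ under $\tilde W$.

Let $Q'$ be the Hecke operator of the special orthogonal group at $p$ with Satake transform $\prod_{j=1}^m(x_j^2-x_j^{-2})$. Its exponents lie in the root lattice of type $\mathrm D_m$, so it acts on functions on $\mathcal X$. An isometry of determinant $-1$ conjugates it to $-Q'$, so it reverses parity. Its Satake transform vanishes only on a null set of the compact torus. The proof of Theorem 6.2 now applies with $Q',p,d$ in place of $Q,2,9$. $\square$

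This covers $W(\mathrm D_4^{++})$. That group is the kernel of the action of $\mathrm O^+(L')$ on the discriminant group of its root lattice $L'$, and is thus a congruence subgroup.

## A Cusp forms with small real weights

We prove Lemma 4.2 by the positivity method of Stark and Odlyzko. Stronger forms of this method were applied to cusp forms in [32] and [9].

For $n=2$, the representation would come from a cusp form for $\mathrm{SL}(2,\mathbb Z)$ which is either holomorphic of weight at most $8$, or a Maass form with eigenvalue at most $\frac14$. Neither exists.

Let $n\ge3$, and write the completed Rankin–Selberg $L$-function as
$$\Lambda(s)=L(s,\tau\times\tau)\prod_{j=1}^{n^2}\pi^{-(s+\mu_j)/2}\,\Gamma\Big(\frac{s+\mu_j}2\Big).$$
The $\mu_j$ are real and greater than $-1$. The function $s(s-1)\Lambda(s)$ is entire of order one, satisfies a functional equation under $s\mapsto1-s$, and has its zeros in $0\le\mathrm{Re}\,s\le1$. By the Hadamard product, its logarithmic derivative at $s=2$ is non-negative. Moreover
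$$-\frac{L'}{L}(2,\tau\times\tau)=\sum_{p}\sum_{k\ge1}\frac{|\mathrm{tr}\,c_p(\tau)^k|^2\log p}{p^{2k}}\ge0 .$$
Let $\bar\mu$ be the mean of the $\mu_j$. The function $\Psi=\Gamma'/\Gamma$ is increasing and concave on the positive axis, so these two inequalities give
$$n^2\Big(\log\pi-\Psi\big(1+\tfrac{\bar\mu}2\big)\Big)\le3.\tag{A.1}$$

By self-duality, the exponents $x$ in $\tau_\infty$ do not affect $\bar\mu$. A summand $I_\ell$ of $\tau_\infty\otimes\tau_\infty$ contributes the shifts $\ell$ and $\ell+1$, and a character contributes $0$ or $1$. With the convention $I_0=1\oplus\mathrm{sgn}$, we have $I_\ell\otimes I_{\ell'}=I_{\ell+\ell'}\oplus I_{|\ell-\ell'|}$. The four shifts of this product have mean $\max(\ell,\ell')+\frac12$.

Every $\ell$ in $\tau_\infty$ is at most $\frac72$, so $\bar\mu\le4$. Since $\Psi(3)<0.93$ and $\log\pi>1.14$, inequality (A.1) fails for $n\ge4$.

For $n=3$ the parameter is orthogonal. It is therefore a sum of three characters, or it is $I_\ell\oplus\mathrm{sgn}^e$ with $\ell\le3$. In both cases $\bar\mu\le\frac{28}9$. The bound $\Psi(y)<\log y-\frac1{2y}$ gives $\Psi(\frac{23}9)<0.75$, and (A.1) fails again. $\square$

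## B The archimedean doubling integral

For large $\mathrm{Re}\,a$, the number $\beta(a)$ in (5.1) is defined by
$$\int_{\mathbb H_g}\det\Big(\frac{Z'-\bar Z}{2i}\Big)^{-4}\,\Big|\det\frac{Z'-\bar Z}{2i}\Big|^{-2a}\det(YY')^a\,F(Z)\det(Y)^4\,d\mu(Z)=\beta(a)\,F(Z').$$
The left side is a convolution on $\mathrm{Sp}(2g,\mathbb R)$, so $\beta(a)$ depends only on $\sigma_\infty$.

By Casselman's subrepresentation theorem, $\sigma_\infty$ embeds in a principal series. Its exponents $\lambda_1,\dots,\lambda_g$ agree, up to order and signs, with $it$ and the integers $\ell$ satisfying $5-g\le\ell\le3$. Put $\kappa=\frac{g+1}2$, and write $Y=U\,\mathrm{diag}(y_1,\dots,y_g)\,U^{\mathsf T}$ with $U$ upper triangular unipotent. We may then replace $F$ by
$$\det(Y)^{\kappa/2-2}\,p_\lambda(Y),\qquad p_\lambda(Y)=\prod_jy_j^{(\lambda_j+\kappa-j)/2},$$
and evaluate at $Z'=i$.

Let $\Gamma_g(a)=\prod_{j=0}^{g-1}\Gamma(a-\frac j2)$ and $N=2a+4-\kappa$. Write $\doteq$ for equality up to an entire factor without zeros. The integrals over $X$ and $Y$ are the standard beta integrals of the cone of positive matrices [33, ch. VII]:
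$$\int\det(1+Y+iX)^{-a-4}\det(1+Y-iX)^{-a}\,dX\doteq\frac{\Gamma_g(N)\,\det(1+Y)^{-N}}{\Gamma_g(a+4)\,\Gamma_g(a)},$$
$$\int_{Y>0}\frac{\det(Y)^{N/2-\kappa}\,p_\lambda(Y)}{\det(1+Y)^{N}}\,dY\doteq\frac1{\Gamma_g(N)}\prod_{j=1}^g\Gamma\Big(a+\frac{4-g+\lambda_j}2\Big)\Gamma\Big(a+\frac{4-g-\lambda_j}2\Big).$$
The exponent $\ell=4-g+j$, for $1\le j\le g-1$, contributes $\Gamma(a+4-g+\frac j2)\,\Gamma(a-\frac j2)$. The second factors cancel against $\Gamma_g(a)$, leaving
$$\beta(a)\doteq\frac{\Gamma\big(a+\frac{4-g+it}2\big)\,\Gamma\big(a+\frac{4-g-it}2\big)}{\Gamma(a)\,\Gamma_g(a+4)}\;\prod_{j=1}^{g-1}\Gamma\Big(a+4-g+\frac j2\Big).$$
This is finite and non-zero at $a=\frac12$, as required in section 5.2.
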